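\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Hs}{\mathcal{H}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\newcommand\ip[2]{\langle #1, #2 \rangle}

\begin{document}

\title[A Short Proof of Accumulation and Completeness]{A Short Proof of Eigenvalue Accumulation and Completeness for a Class of Analytic Operator Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{47A56, 47J10, 47A10}
\keywords{Operator pencil, spectral divisor, Keldysh theorem, completeness of root vectors}

\begin{abstract}
We give a short self-contained proof of the theorems of Engstr\"om and Torshage on completeness, minimality, and accumulation of eigenvalues for analytic operator functions. One estimate for a finite determinant replaces the Keldysh theorem and the resolvent bounds behind it. Moreover, we show that the accumulation statement is false as originally formulated for spectral divisors of order $k\geq2$, and we prove it under an additional condition that is void for $k=1$. All other statements are proved under the original hypotheses. Finally, the result is applied to the Lorentz model.
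\end{abstract}

\maketitle

\section{Introduction}
The spectral theory of non-selfadjoint operator pencils goes back to Keldysh \cite{Kel}, who proved completeness of the eigenvectors and associated vectors for weak perturbations of a compact selfadjoint operator; see also \cite{GK,Mar,Shk}. Radzievskii \cite{Rad73,Rad77} treated Keldysh pencils that are perturbed by an analytic operator function. More recently, Bony, Bruneau \& Raikov \cite{BBR} obtained asymptotics for the eigenvalues of $I-A(z)/z$ near the origin, where $A$ is analytic with compact values and $A(0)$ is selfadjoint. With dispersive electromagnetic media in mind, Engstr\"om \& Torshage \cite{ET} studied functions
\begin{equation}\label{eq:P}
P(\lambda)=\sum_{j\geq0}\lambda^jP_j,\qquad P_0=(I+K)H,\qquad P_k=I+\widetilde K,
\end{equation}
where $k\geq1$, the operators $K,\widetilde K,P_1,\dots,P_{k-1}$ are compact, and $H$ is a normal operator in a Schatten class $S_p$ with spectrum on finitely many rays from the origin. They assume that $P$ has a spectral divisor of order $k$ on an open set $\Gamma\ni0$ and that the operator \eqref{eq:K1} below is invertible. Their main results \cite[Theorems 3.9 and 3.10]{ET} consist of three statements.
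\begin{itemize}
\item[(A)] For $k=1$, the eigenvectors and associated vectors that belong to the eigenvalues in $\Gamma$ form a complete and minimal system.
\item[(B)] If $H$ has infinite rank, then eigenvalues of $P$ accumulate at the origin.
\item[(C)] If $H$ has rank $n<\infty$ and $\ker H\subset\ker P_j$ for $0<j<k$, then $P$ has $kn$ eigenvalues in $\Gamma\setminus\{0\}$, counted with multiplicity.
\end{itemize}

In this paper, we prove (A), (C), and the case $k=1$ of (B) under exactly these hypotheses. \emph{For every $k\geq2$, statement (B) is false}, so it cannot be proved as it stands. We prove it under Keldysh's subordination condition \eqref{eq:sub} on $P_1,\dots,P_{k-1}$, and our counterexample shows that the compactness in this condition cannot be relaxed to boundedness.

The proof of (A) in \cite{ET} removes the kernel of $H$ by an equivalence after extension, follows the Jordan chains through that reduction, and then quotes \cite[Theorem 22.13]{Mar} and the Keldysh theorem \cite[Theorem 4.2]{Mar}. The difficult part of the Keldysh theorem is that the resolvent has finite order. In the standard accounts this rests on inequalities for singular values, infinite determinants, and growth theorems for entire functions; see \cite[Chapters II--V]{GK} and \cite[Sections 3 and 4]{Shk}. We use none of these results. The required bound comes from Lemma \ref{lem:det}, which needs only the determinant of a finite matrix and the sub-mean value property. It gives a removable singularity statement, from which accumulation and completeness follow in a few lines. The kernel of $H$ stays in place throughout that argument, no linearization is needed, and accumulation does not require a spectral divisor.

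The overall scheme, in which bounds on rays are combined with the theorems of Phragm\'en--Lindel\"of and Liouville, is due to Keldysh, and Lemma \ref{lem:ray} is a version of his estimate on rays. Radzievskii \cite{Rad73,Rad77} used this scheme without factorization. Our invertibility condition extends the condition on $I-A'(0)\Pi_0$ in \cite{BBR}, and \cite[Corollary 3.9]{BBR} already gives accumulation, in a quantitative form, for the functions considered there. The reduction to a finite matrix in Lemma \ref{lem:det} is taken from the usual proof of the analytic Fredholm theorem, and controlling an inverse by Jensen's inequality is the idea of the first main theorem of value distribution theory, developed for operator functions in \cite{Nev}. What we add is the short route through these ideas and the correction of (B).

The remaining sections are arranged as follows. Section 2 fixes the notation and lists the classical facts that we use.

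Section 3 contains the proof. Its main results are Theorem \ref{thm:acc} and Theorem \ref{thm:main}.

In Section 4, we construct the counterexample to (B).

In Section 5, we apply Theorem \ref{thm:acc} to the Lorentz model studied in \cite{ET}.

\section{Preliminaries}
All operators act in a separable Hilbert space $\Hs$, and until Section 5 they are bounded. Limits and the symbols $O$ and $o$ refer to the operator norm, unless strong convergence is indicated. The norm of $S_p$, $1\le p<\infty$, is written $\|\cdot\|_p$.

Vectors $u_0\neq0,u_1,\dots,u_{m-1}$ form a Jordan chain of an analytic operator function $P$ at $\lambda_0$ if
\begin{equation}\label{eq:chain}
P(\lambda)\sum_{i=0}^{m-1}(\lambda-\lambda_0)^iu_i=O\big((\lambda-\lambda_0)^m\big),\qquad\lambda\to\lambda_0.
\end{equation}
Then $\lambda_0$ is an eigenvalue, $u_0$ is an eigenvector, and the other $u_i$ are associated vectors. Multiplicity always means algebraic multiplicity \cite[\S11]{Mar}. It is unchanged when $P$ is multiplied by an invertible analytic function, and for a matrix function it is the order of the zero of the determinant. A system of vectors is complete if its span is dense, and minimal if no member lies in the closed span of the others.

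Let $\sigma(P)$ be the set where $P(\lambda)$ is not invertible. The polynomial $R$ is a spectral divisor of order $k$ of $P$ on an open set $\Gamma$ if
\[
P(\lambda)=Q(\lambda)R(\lambda),\qquad R(\lambda)=\lambda^k+\sum_{j=0}^{k-1}\lambda^jR_j,
\]
where $Q$ is analytic and invertible on $\Gamma$ and $\sigma(R)\subset\Gamma$. The divisors in \cite{ET} have these properties. By \eqref{eq:chain}, the Jordan chains of $R$ are exactly those of $P$ at the points of $\Gamma$.

Besides the Riesz theory of compact operators and Liouville's theorem, we use four textbook facts.
\begin{itemize}
\item[(F1)] If $L$ is compact, and the operators $N_t$ are normal, uniformly bounded, and tend strongly to $0$, then $\|LN_t\|=\|N_t^*L^*\|\to0$.
\item[(F2)] If $L$ is analytic with compact values on a connected open set and $I+L(\lambda)$ is invertible at one point, then $(I+L)^{-1}$ is meromorphic (analytic Fredholm theorem).
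\item[(F3)] If $\Phi\not\equiv0$ is analytic, with scalar or operator values, then $\log\|\Phi\|$ is subharmonic.
\item[(F4)] Let $\Phi$ be analytic near the sector $0<|\lambda|\le r_0$, $\theta_1\le\arg\lambda\le\theta_2$, where $\theta_2-\theta_1<\pi/\rho$. If $\log^+\|\Phi(\lambda)\|=O(|\lambda|^{-\rho})$ in the sector and $\Phi$ is bounded on its two radii, then $\Phi$ is bounded in the sector (Phragm\'en--Lindel\"of principle).
\end{itemize}

\section{Bounded analytic operator functions}
Let $P$ be analytic near the origin and of the form \eqref{eq:P}, with the assumptions stated there. Denote by $\Pi_0$ and $\Pi_1$ the orthogonal projections onto $\Hs_0:=\ker H$ and $\Hs_1:=\Hs_0^\perp=\overline{\ran H}$, and set $D:=|H|^{1/k}$. Throughout this section we assume that
\begin{equation}\label{eq:sub}
P_j=L_jD^{k-j}\quad\text{with $L_j$ compact},\qquad 0<j<k.
\end{equation}

\begin{rem}\label{rem:sub}
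For $k=1$, condition \eqref{eq:sub} is void. If $\dim\Hs_1<\infty$, then $D$ is invertible on $\Hs_1$, and \eqref{eq:sub} says precisely that $\ker H\subset\ker P_j$ for $0<j<k$. Hence \eqref{eq:sub} adds nothing to the hypotheses of (A), of (C), or of (B) with $k=1$.
\end{rem}

Define
\begin{equation}\label{eq:G}
G:=(I+K)\Pi_1+P_k\Pi_0 .
\end{equation}
When $P=QR$ has a spectral divisor and $Q_0:=Q(0)$, the operator that is required to be invertible in \cite{ET} is
\begin{equation}\label{eq:K1}
I_{\Hs_1}+K_1:=\Pi_1Q_0^{-1}(I+K)\big|_{\Hs_1}.
\end{equation}
We first express this requirement without reference to the factorization.

\begin{lem}\label{lem:S}
Let $R$ be a spectral divisor of order $k$ of $P$ on $\Gamma\ni0$ and set $S:=Q_0^{-1}G$. Then $R_0,\dots,R_{k-1}$ are compact and vanish on $\Hs_0$, and
\begin{equation}\label{eq:S}
R_0=SH,\qquad S=\begin{bmatrix}I_{\Hs_1}+K_1&0\\ \ast&I_{\Hs_0}\end{bmatrix}\quad\text{on }\Hs_1\oplus\Hs_0 .
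\end{equation}
In particular, $G$ is invertible if and only if $I_{\Hs_1}+K_1$ is invertible.
\end{lem}
\begin{proof}
Since $R=Q^{-1}P$ near $0$, each $R_j$ is a sum of left multiples of $P_0,\dots,P_j$. This gives the first claim. Hence $P(\lambda)\Pi_0=\lambda^kQ(\lambda)\Pi_0$, so that $G\Pi_0=P_k\Pi_0=Q_0\Pi_0$. This is the second column of $S$, and the upper left entry is \eqref{eq:K1}. Finally, $R_0=Q_0^{-1}P_0=Q_0^{-1}GH$.
\end{proof}

From now on $G$ is assumed to be invertible. Put $L_k:=\widetilde K-K$. Then $P_0=GH$ and $P_k=G+L_k\Pi_1$, and therefore
\begin{equation}\label{eq:F}
F(\lambda):=\lambda^{-k}G^{-1}P(\lambda)=I+\lambda^{-k}H+\sum_{j=1}^kF_j\,(D/\lambda)^{k-j}+O(\lambda),
\end{equation}
where $D^0=I$ and the operators $F_j:=G^{-1}L_j\Pi_1$ are compact.

We call the ray $\arg\lambda=\theta$ \emph{regular} if $-e^{ik\theta}$ lies on none of the rays that carry $\sigma(H)$. All but finitely many rays are regular.

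\begin{lem}\label{lem:ray}
Let $\lambda\to0$ along a regular ray. Then $N(\lambda):=(I+\lambda^{-k}H)^{-1}$ is bounded and tends strongly to $\Pi_0$. Moreover, $F(\lambda)$ is eventually invertible and $F(\lambda)^{-1}=N(\lambda)+o(1)$.
\end{lem}
\begin{proof}
There is a constant $c>0$ such that $|h+\lambda^k|\geq c\max(|h|,|\lambda|^k)$ for $h\in\sigma(H)$ and $\lambda$ on the ray. For $1\le j\le k$, set $N_j(\lambda):=\Pi_1(D/\lambda)^{k-j}N(\lambda)$. This operator vanishes on $\Hs_0$. In an orthonormal eigenbasis of $H|_{\Hs_1}$ it is diagonal with entries
\[
\frac{\lambda^j|h|^{1-j/k}}{h+\lambda^k},\qquad h\in\sigma(H)\setminus\{0\}.
\]
The entries are bounded by $1/c$ and each of them tends to $0$, so $N_j\to0$ strongly. Since $N=\Pi_0+N_k$, the first claim follows. By \eqref{eq:F} and (F1), we have $FN=I+\sum_jF_jN_j+O(\lambda)\to I$, and thus $F^{-1}=N(FN)^{-1}=N+o(1)$.
\end{proof}

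The next lemma controls the points between the rays. It holds for an arbitrary analytic $F$.

\begin{lem}\label{lem:det}
Let $F$ and $\Phi$ be operator functions that are analytic near the disc $|\lambda-\mu|\le2s$. Let $E$ be an orthogonal projection of rank $n<\infty$ and let $M\geq1$. Assume that $F(\mu)$ is invertible with $\|F(\mu)^{-1}\|\le M$, and that on the disc
\[
\|(F-I)(I-E)\|\le\tfrac12,\qquad\|F\|\le M,\qquad\|\Phi F\|\le1 .
\]
Then $\log^+\|\Phi(\lambda)\|\le3\log6+6n\log(2M)$ for $|\lambda-\mu|\le s$.
\end{lem}
\begin{proof}
The function $Z:=I+(F-I)(I-E)$ satisfies $\|Z^{\pm1}\|\le2$ and agrees with $F$ on $\ker E$. This settles the case $n=0$. For $n\geq1$, it shows that on $\ran E\oplus\ker E$
\[
X:=Z^{-1}F=\begin{bmatrix}a&0\\ b&I\end{bmatrix},\qquad
X^{-1}=\begin{bmatrix}a^{-1}&0\\ -ba^{-1}&I\end{bmatrix},
\]
where $X$ is invertible exactly when the analytic function $g:=\det a$ is non-zero. From $\|X(\mu)^{-1}\|\le2M$ we get $|g(\mu)|\geq(2M)^{-n}$. Furthermore, $\|a\|,\|b\|\le2M$ and $|g|$ is the product of the singular values of $a$. Hence $|g|\le(2M)^n$ and $|g|\,\|a^{-1}\|\le(2M)^{n-1}$. Outside the finitely many zeros of $g$, it follows that
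\[
\|\Phi\|\le\|F^{-1}\|\le2\|X^{-1}\|\le6(2M)^n/|g|,
\]
and the right-hand side is at least $1$. By (F3), the mean of $\log|g|$ over the circle $|\lambda-\mu|=2s$ is at least $\log|g(\mu)|$. The mean of $\log^+\|\Phi\|$ over this circle is therefore at most $\log6+2n\log(2M)$. The claim follows, since $\log^+\|\Phi\|$ is subharmonic and non-negative, and the Poisson kernel is at most $3$ for $|\lambda-\mu|\le s$.
\end{proof}

\begin{prop}\label{prop:rem}
Let $F$ be the function \eqref{eq:F}. If $\Phi$ is analytic and $\|\Phi F\|\le1$ in a punctured neighbourhood of $0$, then the singularity of $\Phi$ at $0$ is removable.
\end{prop}
\begin{proof}
Set $\rho:=2kp+1$. Choose finitely many regular rays that cut the plane into sectors with angles less than $\min(1/4,\pi/\rho)$. By Lemma \ref{lem:ray}, the function $F^{-1}$, and hence $\Phi$, is bounded on these rays near $0$. In view of (F4), it suffices to show that $\log^+\|\Phi(\lambda)\|=O(|\lambda|^{-\rho})$.

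For small $r>0$, let $E$ be the spectral projection of $D$ for $(r^2,\infty)$. Its rank $n$ is at most $\|H\|_p^p\,r^{-2kp}$. On the annulus $r/2\le|\lambda|\le3r/2$ we have $\|F(\lambda)\|=O(r^{-k})$. Since $\|D(I-E)\|\le r^2$, the expansion \eqref{eq:F} also gives
\[
\|(F(\lambda)-I)(I-E)\|\le\|F_k(\Pi_1-E)\|+O(r)
\]
there. The right-hand side tends to $0$ with $r$ by (F1), because $E\to\Pi_1$ strongly. Every point of modulus $r$ lies within $r/4$ of a point $\mu$ of modulus $r$ on one of the chosen rays. Lemma \ref{lem:det}, with $s=r/4$ and $M=O(r^{-k})$, now yields
\[
\max_{|\lambda|=r}\log^+\|\Phi(\lambda)\|=O\big(r^{-2kp}\log(1/r)\big)=O(r^{-\rho}).\qedhere
\]
\end{proof}

The two main results follow from this proposition. The first needs no spectral divisor.

\begin{thm}\label{thm:acc}
Let $P$ satisfy \eqref{eq:P} and \eqref{eq:sub}, and let the operator $G$ in \eqref{eq:G} be invertible. If $\dim\Hs_1=\infty$, then non-zero eigenvalues of $P$ accumulate at the origin.
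\end{thm}
\begin{proof}
Suppose that they do not. For small $\lambda\neq0$, the operator $F(\lambda)$ is then injective. By \eqref{eq:F} it is a compact perturbation of $I+O(\lambda)$, so it is invertible. Proposition \ref{prop:rem} with $\Phi=F^{-1}$ shows that $F(\lambda)^{-1}$ converges in norm as $\lambda\to0$. By Lemma \ref{lem:ray}, $N(\lambda)\to\Pi_0$ in norm along a regular ray. Thus $\Pi_1$ is the norm limit of the compact operators $I-N(\lambda)=\lambda^{-k}HN(\lambda)$, which forces $\dim\Hs_1<\infty$.
\end{proof}

\begin{thm}\label{thm:main}
Let $P$ satisfy \eqref{eq:P} and \eqref{eq:sub}, let $R$ be a spectral divisor of order $k$ of $P$ on $\Gamma\ni0$, and let the operator $I_{\Hs_1}+K_1$ in \eqref{eq:K1} be invertible.
\begin{itemize}
\item[{\rm(i)}] The eigenvectors and associated vectors that belong to the eigenvalues of $P$ in $\Gamma$ are complete in $\Hs$.
\item[{\rm(ii)}] Let $k=1$. Then $\ker P(0)=\Hs_0$ and the Jordan chains at $0$ have length one. A basis of $\Hs_0$, together with a basis of Jordan chains for each eigenvalue in $\Gamma\setminus\{0\}$, forms a complete and minimal system.
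\item[{\rm(iii)}] If $\dim\Hs_1=\infty$, then eigenvalues of $P$ accumulate at the origin.
\item[{\rm(iv)}] If $\dim\Hs_1<\infty$, then $P$ has $k\dim\Hs_1$ eigenvalues in $\Gamma\setminus\{0\}$, counted with multiplicity.
\end{itemize}
\end{thm}
\begin{proof}
By Lemma \ref{lem:S}, the operators $G$ and $S$ are invertible. Hence (iii) is a case of Theorem \ref{thm:acc}.

(i) Let $Y$ be the orthogonal projection onto the orthogonal complement of the vectors in question. The function $\lambda^{-k}R(\lambda)-I$ has compact values and tends to $0$ at infinity, so $R^{-1}$ is meromorphic in $\C\setminus\{0\}$ by (F2). Suppose that $x\in\Hs$ and that
\[
R(\lambda)^{-1}x=\sum_{i\geq0}(\lambda-\lambda_0)^{i-m}u_i
\]
has a pole of order $m$ at $\lambda_0\neq0$. Then $u_0,\dots,u_{m-1}$ is a Jordan chain by \eqref{eq:chain}, and $Y$ annihilates it. Consequently, $\Psi(\lambda):=\lambda^kYR(\lambda)^{-1}$ is analytic in $\C\setminus\{0\}$, and it tends to $Y$ at infinity. Near the origin, $\Phi:=\Psi Q^{-1}G$ satisfies $\Phi F=Y$. By Proposition \ref{prop:rem}, the function $\Psi=\Phi G^{-1}Q$ is entire, and Liouville's theorem gives $\Psi\equiv Y$. Thus $YR(\lambda)=\lambda^kY$, and in particular $YSH=YR_0=0$. So $YS$ vanishes on $\Hs_1$. It vanishes on $\Hs_0$ as well, since the non-zero vectors of $\Hs_0$ are eigenvectors at $0$ and are fixed by $S$. Hence $Y=0$.

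(ii) The Jordan chains are now those of the compact operator $-R_0=-SH$, whose kernel is $\Hs_0$. By \eqref{eq:S}, the operator $\Pi_0S^{-1}$ is a projection onto $\Hs_0$ that annihilates $\ran R_0$. Therefore $\ker R_0\cap\ran R_0=\{0\}$, which excludes associated vectors at $0$. This projection also annihilates the root subspaces of the non-zero eigenvalues, as they lie in $\ran R_0$. Using the Riesz projections for those eigenvalues, we see that every root subspace is the range of a bounded projection that annihilates all the others. The union of their bases is thus minimal, and it is complete by (i).

(iv) This is the count from \cite{ET}. Since each $R_j$ vanishes on $\Hs_0$,
\[
R(\lambda)=\begin{bmatrix}C(\lambda)&0\\0&I_{\Hs_0}\end{bmatrix}
\begin{bmatrix}I_{\Hs_1}&0\\ \ast&\lambda^k\end{bmatrix},\qquad C(\lambda):=\Pi_1R(\lambda)\big|_{\Hs_1},
\]
and the second factor is invertible for $\lambda\neq0$. The polynomial $\det C$ has degree $k\dim\Hs_1$. It does not vanish at $0$, because $C(0)=(I_{\Hs_1}+K_1)H|_{\Hs_1}$ is invertible.
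\end{proof}

By Remark \ref{rem:sub}, Theorem \ref{thm:main} contains (A), (C), and the case $k=1$ of (B).

\section{Operator polynomials without eigenvalues}
We now show that (B) fails in all the remaining cases $k\geq2$. The device is the familiar one of multiplying Volterra factors.

\begin{prop}\label{prop:ex}
For each $k\geq2$ there is a monic operator polynomial $P$ of degree $k$ that satisfies all hypotheses of {\rm(B)} and has no eigenvalues. It satisfies \eqref{eq:sub} with bounded, instead of compact, operators $L_j$.
\end{prop}
\begin{proof}
Let $\{e_n\}_{n\geq0}$ be the standard basis of $\ell^2$ and define
\[
We_n:=2^{-n}e_{n+1},\qquad Ve_n:=2^{-n}e_{n+k-1},\qquad P(\lambda):=(\lambda+V^*)(\lambda+W)^{k-1}.
\]
The operators $V$ and $W$ are compact. They have no non-zero eigenvalue, as one sees from the first non-zero coordinate of a supposed eigenvector. Hence $V$, $V^*$, and $W$ have spectrum $\{0\}$, and $P(\lambda)$ is invertible for $\lambda\neq0$. The operator $H:=P_0=V^*W^{k-1}$ is given by
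\[
He_n=2^{-(k-1)(k-2)/2}\,2^{-kn}e_n .
\]
It is injective, so $0$ is not an eigenvalue of $P$ either.

Moreover, $H$ is positive, has infinite rank, and lies in every $S_p$. The coefficients $P_1,\dots,P_{k-1}$ are compact, and \eqref{eq:P} holds with $K=\widetilde K=0$. With $Q=I$, the polynomial $P$ is its own spectral divisor on any open $\Gamma\ni0$, and \eqref{eq:K1} is the identity. Finally, for $0<j<k$, the coefficient $P_j$ is a linear combination of $W^{k-j}$ and $V^*W^{k-1-j}$. Both are weighted shifts with weights $O(2^{-(k-j)n})$, while $De_n$ is a fixed positive multiple of $2^{-n}e_n$. Thus $P_j=L_jD^{k-j}$ with $L_j$ bounded.
\end{proof}

\begin{rem}
The winding argument for (B) in \cite{ET} treats an eigenvalue of $-\sum_{j<k}z^jR_j$ as a continuous function of $z$ on the whole plane. Such a choice need not exist, since eigenvalues may be permuted when $z$ circles a branch point. The statements on poles of higher order in \cite[Theorems 4.6 and 4.8]{ET} are deduced from (B), so those deductions also need a hypothesis such as \eqref{eq:sub}.
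\end{rem}

\section{Application to the Lorentz model}
Condition \eqref{eq:sub} holds at the poles of the model that is analysed in detail in \cite[Section 5]{ET}. Let $A$ be selfadjoint with $\alpha_0:=\inf\sigma(A)>-\infty$, and assume that $(A-\alpha)^{-1}\in S_p$ for some $\alpha<\alpha_0$. Let $B$ be a bounded selfadjoint operator of infinite rank, let $f$ be a scalar rational function, and set
\[
T(\omega):=A-\omega^2-f(\omega)B,\qquad\dom T(\omega)=\dom A .
\]

\begin{cor}\label{cor:lor}
Let $\delta$ be a pole of $f$, of any order. If $\delta^2\notin[\alpha_0,\infty)$ or $\ker B=\{0\}$, then eigenvalues of $T$ accumulate at $\delta$.
\end{cor}
\begin{proof}
Let $k$ be the order of the pole. With $J:=(A-\alpha)^{-1/2}$ and $\omega=\delta+\lambda$, define
\[
P(\lambda):=\lambda^k\big(I+(\alpha-\omega^2)J^2-f(\omega)JBJ\big).
\]
Then $H:=P_0$ is a non-zero multiple of the selfadjoint operator $JBJ\in S_p$, which has infinite rank, and \eqref{eq:P} holds with $K=0$. The coefficients $P_1,\dots,P_{k-1}$ are multiples of $H$. The polar decomposition $H=UD^k=(UD^j)D^{k-j}$ therefore gives \eqref{eq:sub}.

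Here $G=I+(\alpha-\delta^2)J^2\Pi_0$. If $G$ is not invertible, then $Gu=0$ for some $u\neq0$, and $v:=\Pi_0u\neq0$. From $\ip{Gu}{v}=0$ we obtain $\delta^2=\alpha+\|v\|^2/\|Jv\|^2\geq\alpha_0$, and moreover $0\neq Jv\in\ker B$. This contradicts the hypothesis, so Theorem \ref{thm:acc} applies. Finally, if $P(\lambda)u=0$ with $\lambda\neq0$ and $u\neq0$, then $w:=Ju\neq0$ satisfies $w=J^2(\omega^2-\alpha+f(\omega)B)w$. Hence $w\in\dom A$ and $T(\omega)w=0$.
\end{proof}

For simple poles, the corollary can also be derived from \cite[Corollary 3.9]{BBR}. In the Lorentz model, $f(\omega)=\omega^2/(c-id\omega-\omega^2)$ with $c\geq0$ and $d>0$. Every pole $\delta$ has negative imaginary part, so $\delta^2\notin[0,\infty)$. Thus eigenvalues accumulate at all poles whenever $A\geq0$, including the double pole that occurs for $d=2\sqrt c$. This covers the photonic crystal of \cite[Section 6]{ET} with one damped Lorentz term. If $d<2\sqrt c$, then $\delta^2$ is not real and $\alpha_0$ may be arbitrary. No enclosure of the numerical range is needed for these conclusions. The enclosures in \cite{ET} remain relevant for completeness, where they provide the spectral divisor.

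\begin{thebibliography}{BBR14}

\bibitem[BBR14]{BBR}
J.-F. Bony, V.~Bruneau, and G.~Raikov.
\newblock Counting function of characteristic values and magnetic resonances.
\newblock {\em Comm. Partial Differential Equations}, 39(2):274--305, 2014.
\newblock Numbering as in arXiv:1109.3985.

\bibitem[ET18]{ET}
C.~Engstr\"om and A.~Torshage.
\newblock Accumulation of complex eigenvalues of a class of analytic operator functions.
\newblock {\em J. Funct. Anal.}, 275(2):442--477, 2018.
\newblock Statements and numbering as in arXiv:1709.01462.

\bibitem[GK69]{GK}
I.~C. Gohberg and M.~G. Kre\u{\i}n.
\newblock {\em Introduction to the theory of linear nonselfadjoint operators}, volume~18 of {\em Translations of Mathematical Monographs}.
\newblock American Mathematical Society, Providence, RI, 1969.

\bibitem[Kel71]{Kel}
M.~V. Keldysh.
\newblock On the completeness of the eigenfunctions of some classes of non-selfadjoint linear operators.
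\newblock {\em Russian Math. Surveys}, 26(4):15--44, 1971.

\bibitem[Mar88]{Mar}
A.~S. Markus.
\newblock {\em Introduction to the spectral theory of polynomial operator pencils}, volume~71 of {\em Translations of Mathematical Monographs}.
\newblock American Mathematical Society, Providence, RI, 1988.

\bibitem[Nev00]{Nev}
O.~Nevanlinna.
\newblock Growth of operator valued meromorphic functions.
\newblock {\em Ann. Acad. Sci. Fenn. Math.}, 25(1):3--30, 2000.

\bibitem[Rad73]{Rad73}
G.~V. Radzievskii.
\newblock Multiple completeness of root vectors of a Keldysh pencil perturbed by an operator-valued function analytic in a disc.
\newblock {\em Math. USSR-Sb.}, 20(3):323--347, 1973.

\bibitem[Rad77]{Rad77}
G.~V. Radzievskii.
\newblock Completeness of root vectors of a Keldysh pencil perturbed by an analytic operator-valued function $S(\lambda)$ with $S(\infty)=0$.
\newblock {\em Math. Notes}, 21(3):218--222, 1977.

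\bibitem[Shk19]{Shk}
A.~A. Shkalikov.
\newblock Operator pencils and half-range problem in operator theory.
\newblock arXiv:1912.04813, 2019.

\end{thebibliography}

\end{document}
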